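\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{eg}[equation]{Example}

\newcommand{\ot}{\otimes}
\newcommand{\wt}{\widetilde}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\C}{\mathcal C}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ker}{Ker}

\title{The PBW theorem for Lie superalgebras with torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the PBW theorem of Etingof and Hu for Lie superalgebras in ${\rm Ver}_4^+(k)$ to Lie superalgebras over any commutative ring with a factorization $2=ct^2$, under a flatness assumption. Over a Dedekind domain, and more generally over an arithmetical ring, we then remove all assumptions on the underlying module. Here the PBW theorem can fail. We prove that it holds if and only if it holds in degrees $\le 3$, and that this bound is optimal. We also show that one quadratic condition is necessary and sufficient for it to hold for the products of a given Lie superalgebra with all abelian Lie algebras. This extends the theorem of Lazard and Cartier. As an application, we determine which operadic mixed Lie superalgebras of finite rank satisfy the PBW theorem.
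\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For a Lie algebra $L$ over a commutative ring $A$, the natural map $SL\to\gr U(L)$ is an isomorphism if $L$ is flat. By a theorem of Lazard \cite{La} and Cartier \cite{Ca}, it is an isomorphism for every $L$ if $A$ is a Dedekind domain. Over a general ring even the map $L\to U(L)$ may have a kernel (see \cite{Ca}, \cite{Co}, \cite{Hi}).

For Lie superalgebras the prime $2$ requires special care. Over a field $k$ of characteristic $2$, Etingof and Hu \cite{EH} introduced Lie superalgebras in the category ${\rm Ver}_4^+(k)$ of \cite{V}. Such an algebra has a differential $D$ which enters the braiding, a subspace ${\rm Im}D\subset L_1\subset\Ker D$, and a squaring map $Q$ defined on $L_1$. The main theorem of \cite{EH} states that the natural map
\begin{equation}\label{pbwmap}
\eta: SL/(z^2,\ z\in L_1)\to \gr U_{\rm super}(L)
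\end{equation}
is an isomorphism. It contains the PBW theorem for $\mathbb Z/2$-graded Lie algebras with squaring (as in \cite{BLLS}) and the one for Lie algebras in ${\rm Ver}_4^+(k)$ (\cite{K}, \cite{Hu}). The same paper treats a restricted version, which extends a definition from \cite{BP}. It also studies lifts to a ramified quadratic extension $R$ of the Witt vectors $W(k)$ and to $R/2R$. All these algebras are $R$-modules, with or without torsion, so one would like a theorem of Lazard--Cartier type which covers them together.

The known methods do not give this. For $\mathbb Z/2$-graded Lie superalgebras with squaring over a ring, which appear in \cite{Ga}, Masuoka and Shibata \cite{MS} prove a PBW theorem when the even part is flat and the odd part is free. The Koszul deformation principle (\cite{BG}, \cite{PP}) is extended to base rings in \cite{Po}, again under flatness assumptions. The categorical PBW theorems of \cite{E} and \cite{ACE} need an exact tensor product. Finally, one cannot simply reduce to direct sums of cyclic modules, as one does for Lie algebras, because there is usually no such decomposition compatible with $L_1$ and the braiding. In fact, the literal analog of the Lazard--Cartier theorem is false. For instance, relations $2y_1^2=w_1$ and $2y_2^2=w_2$ force the cubic relation $w_1y_2^2=y_1^2w_2$.

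In this paper we determine exactly when it is true. We work over a commutative ring $A$ with elements $t,c$ such that $ct^2=2$, and define Lie superalgebras so as to include all the notions above. We first prove that $\eta$ is an isomorphism whenever $L_1$ and $L/L_1$ are flat (Theorem \ref{flat}). Over a field this gives both the ordinary and the restricted PBW theorem of \cite{EH}. Our main results concern {\it arbitrary} Lie superalgebras over an arithmetical ring, for example over a Dedekind domain, a valuation ring, or a quotient of either.
\begin{itemize}
\item The map $\eta$ is an isomorphism if and only if it is injective in degrees $\le3$, and this is equivalent to explicit conditions on the defining relations (Theorem \ref{main}). The number $3$ cannot be lowered (Example \ref{sharp}).
\item A single quadratic condition, which we call {\it saturation}, implies the PBW theorem. It is equivalent to the injectivity of $L\to U_{\rm super}(L)$ modulo every element of $A$, and to the PBW theorem for all products of $L$ with abelian Lie algebras. If $L_1$ is a pure submodule, it just says that $az=0$ implies $aQ(z)=0$, and it is then equivalent to the PBW theorem for $L$ itself (Theorem \ref{stable}).
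\end{itemize}
As an application, we show that an operadic mixed Lie superalgebra $\g$ of finite rank over $R$ satisfies $S\g\cong\gr U(\g)$ if and only if it is a genuine mixed Lie superalgebra or its parameter $m_1$ equals $1$ (Proposition \ref{opmixed}).

Section 2 studies the source of $\eta$. The key point there is that a twist, defined without dividing by $2$, turns this algebra into a Clifford algebra. Section 3 introduces Lie superalgebras and contains the proofs of the theorems and the examples.

\section{Superalgebra over a commutative ring}

\subsection{The category $\C$}
Throughout, $A$ is a commutative ring, $\ot=\ot_A$, and $t,c\in A$ satisfy $ct^2=2$. For an operator $e$ we write
$$
\Delta(e):=e\ot1+1\ot e-ct\,e\ot e .
$$
Let $\C$ be the category of $A$-modules with an endomorphism $d$ such that $d^2=td$. We let $d$ act on tensor products by $\Delta(d)$, and put
$$
\sigma(x\ot y):=y\ot x-c\,dy\ot dx .
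$$
These formulas come from \cite{V} and \cite[Subsection 2.5]{EH}. They make $\C$ a symmetric monoidal category. Indeed, if $t$ is invertible, then $t^{-1}d$ is the projection to the odd part of a $\mathbb Z/2$-grading, and we get supermodules with the sign rule. In general the axioms are identities in tensor powers of $A[d]/(d^2-td)$. So they may be checked over the ring $\mathbb Z[t,c]/(ct^2-2)$, which embeds into $\mathbb Z[t,t^{-1}]$.

The operator $g:=1-ctd$ satisfies $g^2=1$, $gd=-d$, and acts on tensor products by $g\ot g$. If $dz=tz$, then $gz=-z$ and $\sigma(z\ot x)=gx\ot z$.

\begin{eg}\label{bases}
For $(t,c)=(1,2)$ we obtain supermodules over $A$. For a field $A=k$ of characteristic $2$ and $(t,c)=(0,1)$ we obtain ${\rm Ver}_4^+(k)$. If $k$ is perfect, we may take for $A$ a ramified quadratic extension $R$ of $W(k)$, with uniformizer $t$ and $c=2/t^2\in R^\times$. Then $\C$ contains both ${\rm Ver}_4^+(k)$ (up to rescaling $d$) and the mixed supervector spaces of finite rank of \cite{EH}. The letter $R$ will always refer to this example.
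\end{eg}

A {\it chain ring} is a commutative ring whose ideals are totally ordered. A ring is {\it arithmetical} if its localizations at maximal ideals are chain rings. Any matrix over a chain ring can be diagonalized by row and column operations, since one of its entries divides all the others. Hence finitely presented modules over a chain ring are finite direct sums of cyclic modules. For a module $V$ and $s\in A$ we put $V[s]:=\{v\in V: sv=0\}$.

\subsection{Marked objects}

\begin{definition}
A {\it marked object} is an object $L\in\C$ with a submodule $L_1$ such that $dL\subset L_1\subset\Ker(d-t)$. We put $M:=L/L_1$ and
$$
r(x,y):=(1-\sigma)(x\ot y)=x\ot y-y\ot x+c\,dy\ot dx .
$$
Let $I\subset L\ot L$ be the span of all $r(x,y)$, $x,y\in L$, and all $z\ot z$, $z\in L_1$. Set
$$
B=B(L):=TL/(I)=SL/(z^2,\ z\in L_1).
$$
\end{definition}

Fix $n$. For $W\subset L\ot L$ and $0<i<n$, let $X_i(W)$ be the image of $L^{\ot (i-1)}\ot W\ot L^{\ot (n-i-1)}$ in $L^{\ot n}$. Put $X_i:=X_i(I)$ and $I_n:=\sum_iX_i$, so that $B_n=L^{\ot n}/I_n$. For $S\subset\{1,\dots,n-1\}$ put $Y_S:=\sum_{i\notin S}X_i$.

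We denote by $H_j(B)$ the homology of the bar complex with terms $B_+^{\ot j}$, formed with ordinary (not derived) tensor products. In internal degree $n$ its $j$-th term is
\begin{equation}\label{bar}
\bigoplus_{|S|=j-1}L^{\ot n}/Y_S,
\end{equation}
and the differential is the alternating sum of the projections given by removing an element from $S$.

Let $\sigma_1,\sigma_2$ be the braidings of adjacent factors of $L^{\ot3}$. Put
$$
\omega:=1-\sigma_2+\sigma_1\sigma_2,\qquad \gamma:=1+\sigma_1\sigma_2+\sigma_2\sigma_1 .
$$
Then $\omega(1-\sigma_1)=(1-\sigma_1)\gamma=(1-\sigma_2)\gamma$ is the antisymmetrizer. We call the tensors
\begin{equation}\label{standard}
(1-\sigma_1)\gamma\zeta,\qquad \omega(z\ot z\ot x),\qquad z\ot z\ot z\qquad(\zeta\in L^{\ot3},\ z\in L_1,\ x\in L)
\end{equation}
{\it standard}.

\begin{proposition}\label{key}
Suppose that either {\rm (a)} $L_1$ and $M$ are flat, or {\rm (b)} $A$ is a chain ring. Then:

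(i) $H_3(B)_n=0$ for $n\ge4$.

(ii) Every element of $X_1\cap X_2\subset L^{\ot3}$ is a linear combination of standard tensors.

(iii) In case {\rm (a)}, $B$ is flat. In case {\rm (b)}, $B_n[s]=B_{n-2}\cdot B_2[s]=B_2[s]\cdot B_{n-2}$ for all $s\in A$ and $n\ge2$.
\end{proposition}

The proof occupies the rest of this section. We begin with a reduction to finitely generated modules. Call a marked object {\it split} if $L_1$ is a direct summand of $L$ as an $A$-module, and $L_1$, $M$ are finite direct sums of cyclic modules.

\begin{lemma}\label{colim}
(i) Every marked object is a filtered colimit of marked objects with $L$ finitely presented and $L_1$ finitely generated.

(ii) If $L_1$ and $M$ are flat, then $L$ is obtained by iterated filtered colimits from split marked objects in which $L_1$ and $M$ are free.

(iii) If $A$ is a chain ring and $L_1$ is a pure submodule of $L$, then $L$ is obtained by iterated filtered colimits from split marked objects.
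\end{lemma}

\begin{proof}
(i) Write $L$ as a filtered colimit of finitely presented $A[d]/(d^2-td)$-modules $V$. Mark each $V$ in all possible ways by a finitely generated submodule which maps into $L_1$. The resulting system is filtered and has colimit $(L,L_1)$.

(ii), (iii) Write $M$ as a filtered colimit of modules $M'$ which are free of finite rank (by the Govorov--Lazard theorem), respectively finitely presented. Then $L$ is the colimit of the marked objects $L\times_MM'$, where $d(x,m)=(dx,0)$. As a module, $L\times_MM'\cong L_1\oplus M'$, and $d$ is determined by a linear map $M'\to L_1$. Now write $L_1$ as a colimit of the same kind. This map factors through one of its terms, which gives the claim.
\end{proof}

All statements of Proposition \ref{key} pass to filtered colimits. So {\it for the rest of the section we assume that in case {\rm (a)} the modules $L_1,M$ are free of finite rank, and in case {\rm (b)} the module $L$ is finitely presented and $L_1$ is finitely generated.}

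Fix generators $z_1,\dots,z_l$ of $L_1$, and elements $x_1,\dots,x_m\in L$ whose images give a decomposition $M=\bigoplus_i A\bar x_i$. In case (a) we choose them to form a basis of $L$. Put $L^{(0)}:=L_1$ and $L^{(i)}:=L_1+Ax_i$ for $i\ge1$.

\subsection{The twist}
Let $\wt I\subset L\ot L$ be the span of the tensors
$$
z\ot z\quad(z\in L_1),\qquad x\ot y+y\ot x\quad(x\in L^{(i)},\ y\in L^{(j)},\ 0\le i<j\le m),
$$
and let $\wt B:=TL/(\wt I)$. This algebra does not involve $d$. We compare it with $B$ by an integral version of Scheunert's method of changing commutation signs by a cocycle \cite{Sc}. For $W\subset L\ot L$ write $(W:s):=\{u\in L\ot L: su\in W\}$.

\begin{lemma}\label{twist}
For each $n$ there is a linear involution $\Phi_n$ of $L^{\ot n}$ which maps $X_i(\wt I:s)$ onto $X_i(I:s)$ for all $i$ and all $s\in A$. In particular, it maps $X_i(\wt I)$ onto $X_i(I)$.
\end{lemma}

\begin{proof}
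The operator $t-d$ kills $L_1$, so it defines a map $M\to L$ whose composition with $L\to M$ is $t$. For $1\le i\le m$ let $\delta_i$ be the composition of the projections $L\to M\to A\bar x_i$ with this map, and let $\delta_0:=d$. Then
$$
\delta_i^2=t\delta_i,\qquad \delta_i\delta_j=0\ \ (i\ne j),\qquad \delta_0+\dots+\delta_m=t .
$$
For $i\ge1$ the operator $\delta_i$ acts on $L^{(i)}$ by $t-d$ and kills the other $L^{(j)}$. Put
$$
J:=1-c\sum_{0\le i<j\le m}\delta_i\ot\delta_j .
$$
Since $ct^2=2$, we have $J^2=1$.

We claim that $J\wt I=I$. Clearly $J(z\ot z)=z\ot z$ for $z\in L_1$. For $x\in L^{(i)}$, $y\in L^{(j)}$ with $i<j$,
\begin{align*}
J(x\ot y)&=x\ot y-ct\,x\ot(t-d)y=-x\ot gy,\\
J(y\ot x)&=y\ot x-c\,dy\ot(t-d)x=gy\ot x+c\,dy\ot dx .
\end{align*}
The sum of these is $-r(x,gy)$. As $gL^{(j)}=L^{(j)}$, the module $J\wt I$ is spanned by the $z\ot z$ and by the $r(x,y)$ with $x,y$ as above. These span $I$: the span of the $z\ot z$ contains $r(x,x)=c\,dx\ot dx$, hence also $r(x,y)+r(y,x)$, for all $x,y\in L$, and it contains $r(z,z')=z\ot z'+z'\ot z$ for $z,z'\in L_1$. This proves the claim, and thus $J(\wt I:s)=(I:s)$.

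Let $e_k:=\sum_{j>k}\delta_j$ for $k\ge0$. This operator kills $L_1$ and preserves every $L^{(i)}$. Hence $\Delta(e_k)$ preserves $\wt I$, and therefore $(\wt I:s)$. From the relations between the $\delta_i$ and the identity $\Delta(t-e)=\Delta(e)$ we get
\begin{equation}\label{cocycle}
J_{12}J_{13}=1-c\sum_{k\ge0}\delta_k\ot\Delta(e_k),\qquad
J_{13}J_{23}=1-c\sum_{k\ge1}\Delta(e_{k-1})\ot\delta_k .
\end{equation}
Now let $\Phi_n:=\prod_{a<b}J_{ab}$, a product of commuting involutions. Apart from $J_{i,i+1}$, its factors can be grouped into products $J_{a,i}J_{a,i+1}$, products $J_{i,b}J_{i+1,b}$, and factors which do not act in the positions $i,i+1$. By \eqref{cocycle}, each of these involutions preserves $X_i(\wt I:s)$. The factor $J_{i,i+1}$ maps it onto $X_i(I:s)$.
\end{proof}

\subsection{The algebra $\wt B$ as a Clifford algebra}
In this subsection, symmetric tensors, symmetric algebras and exterior algebras are the ordinary ones for $A$-modules.

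Choose a decomposition $L=\bigoplus_k Av_k$, which need not be related to $L_1$. Let $\Gamma^n\subset L^{\ot n}$ be the module of symmetric tensors and $\Gamma:=\bigoplus_n\Gamma^n$. Decomposing $L^{\ot n}$ according to words in the $v_k$, we see that $\Gamma^n$ is a direct summand, that $\Gamma^{a+b}\subset\Gamma^a\ot\Gamma^b$, and that $\Gamma$ with the shuffle product is a quotient of the divided power algebra of $L$. Hence $\Gamma$ is spanned by the {\it divided monomials} in $z_1,\dots,z_l,x_1,\dots,x_m$. Such a monomial is the sum of all words in which each of these letters occurs a prescribed number of times, called its exponent.

The module $\wt I$ is spanned by the divided monomials of degree $2$ other than the $x_i\ot x_i$. Thus
$$
N:=\Gamma^2/\wt I\subset\wt B_2
$$
is spanned by the elements $n_i:=x_i^2$. It is central in $\wt B$, as $x_i$ anticommutes with all the other generators. In case (a) the $n_i$ form a basis of $N$. In case (b) the module $N$ is finitely presented. So in both cases we can fix a decomposition of $N$ into finitely many cyclic modules.

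Filter $\wt B$ by {\it weight}, giving weight $1$ to both $L$ and $N$. Since $x^2\in N$ for every $x\in L$, there is a surjective homomorphism $\wedge L\ot SN\to\gr\wt B$.

\begin{lemma}\label{cliff}
This homomorphism is an isomorphism.
\end{lemma}

\begin{proof}
We use the usual representation of a Clifford algebra on the exterior algebra \cite[\S9]{Bo}. Extend the projection $\Gamma^2\to N$ to a linear map $q:L\ot L\to N$. Let $x\in L$ act on $\wedge L\ot SN$ by the sum of left multiplication by $x$ and the $SN$-linear antiderivation which sends $y\in L$ to $q(x\ot y)$. The square of this operator is $q(x\ot x)$. As the $x\ot x$ span $\Gamma^2$, each $u\in\Gamma^2$ acts by $q(u)$, so we get an action of $\wt B$. The map $b\mapsto b\cdot1$ respects the weight filtrations, and its associated graded map is a left inverse of our homomorphism.
\end{proof}

Consequently, ordered products of the cyclic generators of $L$ and $N$ identify $\wt B$ with $\wedge L\ot SN$ as a module, and the two multiplications agree up to terms of lower weight.

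Define $\varepsilon:\Gamma^a\ot\wedge^jN\to\Gamma^{a-2}\ot\wedge^{j+1}N$ using the map $\Gamma^a\subset\Gamma^{a-2}\ot\Gamma^2\to\Gamma^{a-2}\ot N$. For a divided monomial $\mu$ we have
\begin{equation}\label{eps}
\varepsilon(\mu\ot\nu)=\sum_i\mu_i\ot (n_i\wedge\nu),
\end{equation}
where $\mu_i$ is obtained from $\mu$ by lowering the exponent of $x_i$ by $2$, and is zero if this is impossible. In particular, $\varepsilon^2=0$. We give $\Gamma^a\ot\wedge^jN$ homological degree $a+j$ and internal degree $a+2j$.

\begin{lemma}\label{small}
$H_\bullet(\wt B)$ is the homology of the complex $(\Gamma\ot\wedge N,\varepsilon)$.
\end{lemma}

\begin{proof}
We adapt the standard resolution for the graded Lie algebra $L\oplus N$ (cf. \cite{Ma}). On $\wt B\ot\Gamma\ot\wedge N$ consider, besides $\varepsilon$, two operators. The operator $\rho$ removes the first tensor factor of an element of $\Gamma$ and multiplies $\wt B$ by it on the right. The operator $\kappa$ is the Koszul differential on $\wt B\ot\wedge N$ given by the central submodule $N\subset\wt B$. By \eqref{eps}, $\rho$ commutes with $\kappa$ and $\varepsilon$, and
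$$
\rho^2=\kappa\varepsilon+\varepsilon\kappa,
$$
since both sides send $b\ot\mu\ot\nu$ to $\sum_i bn_i\ot\mu_i\ot\nu$. Hence the operator $\mathsf d$ given on $\wt B\ot\Gamma\ot\wedge^jN$ by $(-1)^j\rho+\kappa-\varepsilon$ is a differential which commutes with the left action of $\wt B$.

Grade this module by weight, using the identification $\wt B\cong\wedge L\ot SN$ and giving $\Gamma^a\ot\wedge^jN$ weight $a+j$. Then $\mathsf d$ is the sum of a differential $\mathsf d_0$ preserving the weight and terms which lower it. The complex with differential $\mathsf d_0$ is the tensor product of the Koszul complexes $\wedge C\ot\Gamma(C)$ for the cyclic summands $C$ of $L$, and $SC\ot\wedge C$ for the cyclic summands $C$ of $N$. In weight $n>0$ each factor is a two-term complex $C^{\ot n}\xrightarrow{\sim}C^{\ot n}$. So in positive internal degree $\mathsf d_0$ has an $A$-linear contracting homotopy $h$ which preserves the weight. The weight is bounded in each internal degree, so there $\mathsf dh+h\mathsf d$ is unipotent. A complex with a null-homotopic automorphism is contractible.

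Thus $\wt B\ot\Gamma\ot\wedge N$ is an $A$-split resolution of the $\wt B$-module $A$ by modules induced from $A$. The bar resolution is another one. By the comparison theorem of relative homological algebra \cite{Ho}, any two such resolutions are homotopy equivalent, compatibly with the internal grading. It remains to apply $A\ot_{\wt B}-$.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
(i) By \eqref{bar} and Lemmas \ref{twist} and \ref{small}, we must show that every cycle in $\Gamma^a\ot\wedge^{3-a}N$, $a\le2$, is a boundary.

Let $\mu$ be a divided monomial in which every $x_j$ has exponent $\le1$. Then $\mu\ot(n_i\wedge\nu)=\varepsilon(\mu^+\ot\nu)$, where $\mu^+$ is obtained by raising the exponent of $x_i$ by $2$. This settles the cases $a=0,1$. For $a=2$ it shows that the image of $\wt I\ot N$ in $\Gamma^2\ot N$ consists of boundaries. Modulo this image, $\varepsilon$ becomes the projection $N\ot N\to\wedge^2N$. Its kernel is spanned by the $n_i\ot n_i$ and the $n_i\ot n_j+n_j\ot n_i$, $i\ne j$. These are the images of the boundaries of the divided monomials $x_i^{(4)}$ and $x_i^{(2)}x_j^{(2)}$.

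(ii) We may assume that $A$ is local. Since $\sigma=-1$ on $I$, any $\xi\in X_1\cap X_2$ satisfies $\sigma_1\xi=\sigma_2\xi=-\xi$. Thus $3\xi=\omega\xi\in\omega X_1$, and $\omega X_1$ is spanned by standard tensors. So we are done if $3$ is invertible.

Otherwise $2$ and $t$ are invertible, $L=\Ker d\oplus L_1$, and $\sigma$ is given by the sign rule. Both summands are direct sums of cyclic modules. Decompose $L^{\ot3}$ according to words in their generators. A word with a repeated even letter cannot occur in $\xi$, as $2$ is invertible. The signed orbit sums of the remaining words are of the three types \eqref{standard}, and $\xi$ is a linear combination of them.

(iii) In case (a), $B\cong\wt B\cong\wedge L\ot SN$ is a free module. In case (b), the statement says that
$$
\{u\in L^{\ot n}: su\in I_n\}=I_n+X_{n-1}(I:s)=I_n+X_1(I:s),
$$
so by Lemma \ref{twist} it suffices to prove it for $\wt B$. The algebra $\wedge L\ot SN$ is the direct sum of the cyclic modules spanned by monomials in the cyclic generators of $L$ and $N$. The annihilator of a nonconstant monomial is the sum of the annihilators of its letters. Since $A$ is a chain ring, it equals one of them. Hence the $s$-torsion of positive degree in $\wedge L\ot SN$ is generated by $L[s]$ and $N[s]$, both as a left ideal and as a right ideal. The same follows for $\wt B$ by induction on the weight. As $N[s]$, $L\cdot L[s]$ and $L[s]\cdot L$ lie in $\wt B_2[s]$, this proves (iii). \qed

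\section{Lie superalgebras}

\subsection{Lie superalgebras in $\C$}
An {\it operadic Lie algebra} in $\C$ is an object $L$ with a morphism $\beta=[\,,]:L\ot L\to L$ such that $\beta(1+\sigma)=0$ and $\beta(\beta\ot1)\gamma=0$.

\begin{definition}\label{lsa}
A {\it Lie superalgebra in $\C$} is a marked object $L$ with the structure of an operadic Lie algebra and a map $Q:L_1\to\Ker d$ such that
\begin{gather*}
Q(az)=a^2Q(z),\qquad Q(z+z')-Q(z)-Q(z')=[z,z'],\qquad [x,x]=cQ(dx),\\
[Q(z),x]=[z,[z,x]],\qquad [Q(z),z]=0
\end{gather*}
for all $a\in A$, $x\in L$ and $z,z'\in L_1$. Let $P\subset (L\ot L)\oplus L$ be the span of the elements
$$
p(u):=(1-\sigma)u-\beta(u)\quad(u\in L\ot L),\qquad z\ot z-Q(z)\quad(z\in L_1).
$$
The {\it super enveloping algebra} of $L$ is $U=U_{\rm super}(L):=TL/(P)$.
\end{definition}

The other axioms imply $3[Q(z),z]=0$, so the last one is redundant when $3$ is invertible. The filtration $F_nU$ by tensor degree gives a surjection $\eta:B\to\gr U$ as in \eqref{pbwmap}. We say that $L$ {\it is PBW} if $\eta$ is an isomorphism.

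\begin{eg}\label{cases}
1. A Lie superalgebra in ${\rm Ver}_4^+(k)$ in the sense of \cite[Subsection 3.7]{EH} satisfies Definition \ref{lsa}, with the same $U_{\rm super}(L)$. We will not need its subspace $L_0$ or the conditions $[L_i,L_j]\subset L_{i+j}$.

2. A restricted Lie superalgebra in ${\rm Ver}_4^+(k)$, marked by $\Ker D$, satisfies Definition \ref{lsa}. Then $U$ is the restricted enveloping algebra of \cite[Subsection 3.10]{EH}.

3. An {\it operadic mixed Lie superalgebra} of finite rank is an operadic Lie algebra $\g$ in $\C$ which is a free module of finite rank over $A=R$. In \cite{EH} it is called a (genuine) {\it mixed Lie superalgebra} if $[z,z]\in2\g$ for all $z\in\Ker(d-t)$. In that case $L_1=\Ker(d-t)$ and $Q(z)=\frac12[z,z]$ satisfy Definition \ref{lsa}, and $U$ is the algebra $U_{\rm red}(\g)$ of \cite[Subsection 3.6]{EH}.

4. Any operadic mixed Lie superalgebra $\g$ satisfies Definition \ref{lsa} with $L_1=d\g$ and $Q(dx)=\frac12[dx,dx]=c^{-1}[x,x]$. Here $B=S\g$ and $U=U(\g)$.

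5. For $(t,c)=(1,2)$ we get $\mathbb Z/2$-graded Lie superalgebras with a squaring map. For $L_1=0$ we get ordinary Lie algebras over $A$.
\end{eg}

\subsection{Saturated Lie superalgebras}
In expressions such as $su-u'\in P$ it is always understood that $s\in A$, $u\in L\ot L$ and $u'\in L$.

\begin{definition}
A Lie superalgebra $L$ is {\it saturated} if $su-u'\in P$ implies $u'\in sL$.
\end{definition}

Taking $s=0$, we see that $P\cap L=0$ if $L$ is saturated.

\begin{lemma}\label{sat}
A Lie superalgebra $L$ is saturated in each of the following cases:

(i) $L_1$ and $M$ are flat;

(ii) $A$ is arithmetical, $L_1$ is a pure submodule of $L$, and
\begin{equation}\label{ann}
az=0\ \Longrightarrow\ aQ(z)=0\qquad(a\in A,\ z\in L_1).
\end{equation}
\end{lemma}

\begin{proof}
In case (ii) we may localize and assume that $A$ is a chain ring. Let $su-u'\in P$. This gives an expression of $su$ through the spanning elements of $I$. By Lemma \ref{colim}, the element $u$ and this expression come from a split marked object $V$ under a map $f:V\to L$, and in case (i) we may take $V_1$ free. It suffices to find a linear map $\mu:V\ot V\to L$ such that
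$$
\mu(r(x,y))=[fx,fy],\qquad\mu(z\ot z)=Q(fz)\qquad(x,y\in V,\ z\in V_1),
$$
for then $u'$ is $s$ times the value of $\mu$ on the lift of $u$.

Write $V=\bigoplus Az_k\oplus\bigoplus Ax_j$ with $V_1=\bigoplus Az_k$, and order the generators so that the $z_k$ come first. Put $\mu(z_k\ot z_k):=Q(fz_k)$. This is well defined by freeness or by \eqref{ann}. For $k<k'$ put $\mu(z_k\ot z_{k'}):=[fz_k,fz_{k'}]$ and $\mu(z_{k'}\ot z_k):=0$. This defines $\mu$ on $V_1\ot V_1$, with $\mu(z\ot z)=Q(fz)$. For a generator $v$ preceding $x_j$ put
$$
\mu(v\ot x_j):=[fv,fx_j]-c\,\mu(dx_j\ot dv),
$$
and let $\mu$ vanish on all remaining pairs of generators. The bilinear map $\mu(r(x,y))-[fx,fy]$ is alternating, because $[fx,fx]=cQ(dfx)$. It vanishes on increasing pairs of generators, so it is zero.
\end{proof}

\subsection{Relations between relations}
We now combine the approach of Higgins \cite{Hi} with the use of third homology as in \cite{BG}, \cite{PP}. Write $T:=TL$ and
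$$
P_n:=\sum_{a+b\le n-2}L^{\ot a}\cdot P\cdot L^{\ot b}\subset T_{\le n},\qquad E_n:=P_n/P_{n-1}.
$$
Thus $P_1=0$, $P_2=P$ and $P_3=P+LP+PL$. The sum $E=\bigoplus E_n$ is a graded $T$-bimodule. Taking top degree terms gives a bimodule map $\partial:E\to T$ with $\partial E_n=I_n$. Moreover,
\begin{equation}\label{peiffer}
e\cdot\partial(e')=\partial(e)\cdot e'
\end{equation}
for homogeneous $e,e'\in E$, since both sides are the class of the product of representatives.

If $\partial$ is injective, then $P_n\cap T_{\le n-1}=P_{n-1}$ for all $n$. Hence $(P)\cap T_{\le n}=P_n$, and $L$ is PBW. In degree $2$, injectivity of $\partial$ means that $P\cap L=0$. To go further by induction we need the following lemma.

\begin{lemma}\label{tor}
Let $W\subset V$ and $W'\subset V'$ be $A$-modules, and let $K$ be the kernel of the natural map $(W\ot V')\oplus(V\ot W')\to V\ot V'$. If $A$ is a chain ring, then $K$ is spanned by the pairs
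$$
((sv)\ot v',\,-v\ot(sv')),\qquad s\in A,\ sv\in W,\ sv'\in W'.
$$
If $A$ is arbitrary and $V/W$ is flat, then $K$ is spanned by such pairs with $s=1$.
\end{lemma}

\begin{proof}
Let $A$ be a chain ring. Choose a surjection $\pi:\wt V\to V$ with $\wt V$ free, and put $\wt W:=\pi^{-1}(W)$. An element of $K$ lifts to $(\wt W\ot V')\oplus(\wt V\ot W')$. After a correction of the first component by an element of $\Ker\pi\ot V'$, the lift maps to zero in $\wt V\ot V'$. So we may assume that $V$ is free and, passing to a colimit, that $V$ and $W$ are finitely generated. Diagonalizing a matrix, we reduce to $V=A$, $W=sA$. Then an element of $K$ has the form $(s\ot v',1\ot w')$ with $w'=-sv'$, as required.

Now let $V/W$ be flat and $(\xi,\xi')\in K$. The image of $\xi'$ in $(V/W)\ot W'\subset(V/W)\ot V'$ is zero. Subtracting pairs with $s=1$, we may thus assume that $\xi'=0$. Then $\xi=0$, since $W\ot V'\to V\ot V'$ is injective.
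\end{proof}

Let $n\ge3$, and suppose that $\partial$ is injective in degrees $<n$. Denote its inverse by $\ell:I_a\to E_a$ for $a<n$. For $s\in A$, $u\in L^{\ot a}$ and $v\in L^{\ot b}$ with $1\le a,b<n$, $su\in I_a$ and $sv\in I_b$, put
$$
\theta(u,s,v):=\ell(su)\,v-u\,\ell(sv)\in E_{a+b}.
$$
This element is additive in $u$ and in $v$, and lies in $\Ker\partial$. By \eqref{peiffer}, it vanishes if $u\in I_a$ or $v\in I_b$.

\begin{proposition}\label{step}
Let $n\ge3$ and let $\partial$ be injective in degrees $<n$. Suppose that either $L_1$ and $M$ are flat, or $A$ is a chain ring and $\theta(u,s,v)=0$ whenever $a+b=n$ and $a,b\le2$. Then $\partial$ is injective in degree $n$.
\end{proposition}

Note that the condition on $\theta$ is empty for $n\ge5$.

\begin{proof}
{\it Step 1.} In the chain ring case, $\theta(u,s,v)=0$ whenever $a+b=n$. Indeed, let $a\ge3$. By Proposition \ref{key}(iii), $u$ is congruent modulo $I_a$ to a sum of tensors $f\ot u_1$ with $f\in L^{\ot(a-2)}$ and $su_1\in I$. We have $\theta(f\ot u_1,s,v)=f\,\theta(u_1,s,v)$. This is zero, as $\theta(u_1,s,v)$ is an element of $\Ker\partial$ of degree $b+2<n$. The case $b\ge3$ is symmetric.

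{\it Step 2.} Let $a+b=n$ with $a,b\ge1$. The module $Y_{\{a\}}$ is the image of $(I_a\ot L^{\ot b})\oplus(L^{\ot a}\ot I_b)$ in $L^{\ot n}$. Map this direct sum to $E_n$ by $u\ot v\mapsto\ell(u)v$ on the first summand and $u\ot v\mapsto u\ell(v)$ on the second. The pairs in Lemma \ref{tor} go to the elements $\theta(u,s,v)$. In the chain ring case these vanish by Step 1. In the flat case $B_a$ is flat by Proposition \ref{key}(iii), so only $s=1$ is needed, and they vanish by \eqref{peiffer}. We thus obtain maps
$$
\lambda_a:Y_{\{a\}}\to E_n
$$
such that $\partial\lambda_a$ is the inclusion. On $X_i$, $i\ne a$, the map $\lambda_a$ is given by $f\ot u\ot f'\mapsto f\ell(u)f'$, where $u\in I$. This does not depend on $a$. Hence $\lambda_a=\lambda_{a'}$ on $Y_{\{a,a'\}}$, and the map $\lambda=\sum_a\lambda_a:\bigoplus_aY_{\{a\}}\to E_n$ is surjective. It remains to show that $\lambda$ vanishes on the kernel of the sum map $\bigoplus_aY_{\{a\}}\to I_n$.

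{\it Step 3.} Let $n\ge4$. The complex \eqref{bar} is the quotient of the acyclic complex $\bigoplus_SL^{\ot n}$ by $\bigoplus_SY_S$. So the vanishing of $H_3(B)_n$ in Proposition \ref{key}(i) means that
$$
\bigoplus_{a<a'}Y_{\{a,a'\}}\to\bigoplus_aY_{\{a\}}\to I_n
$$
is exact, where the first map is the difference of the two inclusions. By Step 2, $\lambda$ kills its image.

{\it Step 4.} Let $n=3$. We must show that $\lambda_1=\lambda_2$ on $X_1\cap X_2$. By Proposition \ref{key}(ii), it suffices to treat a standard tensor $\xi$. We write it once as an element of $X_1$ and once as an element of $X_2$, replace the elements of $I$ by the corresponding elements of $P$, and check that the difference lies in $P$.

Let $\xi=(1-\sigma_1)\gamma\zeta=(1-\sigma_2)\gamma\zeta$, and put $u:=(\beta\ot1)\gamma\zeta$. The difference is $(1\ot\beta)\gamma\zeta-u$. Since $\beta$ is a morphism in $\C$, we have $\sigma(\beta\ot1)=(1\ot\beta)\sigma_1\sigma_2$, so this equals $\sigma u-u$. By the Jacobi identity $\beta(u)=0$, so the difference is $-p(u)$.

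Let $\xi=\omega(z\ot z\ot x)$. Then
$$
\xi=z\ot z\ot x-r(z,gx)\ot z=z\ot r(z,x)+x\ot z\ot z .
$$
Using $g[z,x]=-[z,gx]$ and $dQ(z)=0$, we find that the difference is
$$
-Q(z)\ot x+[z,gx]\ot z+z\ot[z,x]+x\ot Q(z)=r(z,[z,x])-r(Q(z),x).
$$
As $[Q(z),x]=[z,[z,x]]$, this equals $p(z\ot[z,x]-Q(z)\ot x)$.

Finally, for $\xi=z\ot z\ot z$ the difference is $z\ot Q(z)-Q(z)\ot z$. This equals $-p(Q(z)\ot z)$, because $[Q(z),z]=0$.
\end{proof}

\subsection{The PBW theorem in the flat case}

\begin{theorem}\label{flat}
Let $A$ be any commutative ring with $ct^2=2$, and let $L$ be a Lie superalgebra in $\C$ such that $L_1$ and $L/L_1$ are flat. Then $L$ is PBW, and $U$ is flat. If $L$ has an ordered basis containing a basis of $L_1$, then the ordered monomials in which each basis vector of $L_1$ occurs at most once form a basis of $U$.
\end{theorem}

\begin{proof}
By Lemma \ref{sat}, $\partial$ is injective in degree $2$. By Proposition \ref{step}, it is injective in all degrees. So $\gr U\cong B$, which is flat by Proposition \ref{key}(iii). Hence $U$ is flat.

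It suffices to prove the last statement for $B$ and, passing to a colimit, when $L_1$ and $M$ have finite ranks $l$ and $m$. In $B$, basis vectors commute up to sign modulo terms with more factors from $L_1$, so the stated monomials span $B$. By Lemmas \ref{twist} and \ref{cliff}, $B$ is free with Hilbert series $(1+q)^{l+m}/(1-q^2)^m=(1+q)^l/(1-q)^m$. This is also the generating function of the monomials, so they form a basis.
\end{proof}

By Example \ref{cases}, this contains the PBW theorems of \cite[Subsections 3.9, 3.10]{EH}. It also applies over each ring $R/t^nR$: a lift of a Lie superalgebra in ${\rm Ver}_4^+(k)$ with $L_1$ and $L/L_1$ free gives a flat deformation of its super enveloping algebra.

\subsection{The PBW theorem over arithmetical rings}
From now on nothing is assumed about the modules $L$ and $L_1$.

\begin{theorem}\label{main}
Let $A$ be arithmetical, and let $L$ be any Lie superalgebra in $\C$. The following are equivalent.

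(i) $L$ is PBW.

(ii) The map $\eta:B\to\gr U$ is injective in degrees $\le3$.

(iii) $P\cap L=0$, and whenever $su-u'\in P$, $sv-v'\in P$ and $x\in L[s]$, we have
$$
u'\ot x\in P,\qquad x\ot u'\in P,\qquad u\ot v'-u'\ot v\in P+LP+PL .
$$
\end{theorem}

\begin{proof}
Clearly (i) implies (ii).

(ii) $\implies$ (iii): For $n\le3$, an element of $(P)\cap T_{\le n}$ has its degree $n$ term in $I_n$. So it is congruent modulo $P_n$ to an element of $(P)\cap T_{\le n-1}$. By induction, $(P)\cap T_{\le n}=P_n$ for $n\le3$. In particular, $P\cap L=0$. It remains to note that
\begin{gather*}
u'\ot x=-(su-u')x,\qquad x\ot u'=-x(su-u'),\\
u\ot v'-u'\ot v=(su-u')v-u(sv-v')
\end{gather*}
all lie in $(P)$.

(iii) $\implies$ (i): Condition (iii) passes to localizations by clearing denominators, and (i) can be checked locally. So we may assume that $A$ is a chain ring. The map $\partial$ is injective in degree $2$. By the formulas just displayed, the three inclusions in (iii) say precisely that $\theta$ vanishes for $(a,b)=(2,1)$, $(1,2)$ and $(2,2)$. By Proposition \ref{step} and induction on the degree, $\partial$ is injective.
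\end{proof}

For an $A$-module $V$, let $L\times V$ be the Lie superalgebra $L\oplus V$ in which $V$ is central, $dV=0$, and $L_1$, $Q$ are unchanged.

\begin{theorem}\label{stable}
Let $A$ be arithmetical, and let $L$ be any Lie superalgebra in $\C$. The following are equivalent.

(i) $L$ is saturated.

(ii) The map $L/sL\to U/sU$ is injective for every $s\in A$.

(iii) $L\times V$ is PBW for every $A$-module $V$.

\noindent In particular, every saturated Lie superalgebra is PBW. If $L_1$ is a pure submodule of $L$, then these conditions are also equivalent to each of the following: $L$ is PBW; the map $L\to U$ is injective; condition \eqref{ann} holds.
\end{theorem}

\begin{proof}
(i) $\implies$ (iii): The relations of $L\times V$ are the direct sum of $P$ and purely quadratic relations involving $V$. So $L\times V$ is saturated, and it suffices to show that a saturated $L$ satisfies Theorem \ref{main}(iii). We know that $P\cap L=0$. Write $u'=su''$ and $v'=sv''$ with $u'',v''\in L$. Then $u'\ot x=x\ot u'=0$, and
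$$
u\ot v'-u'\ot v=(su-u')v''-u''(sv-v')\in PL+LP .
$$

(iii) $\implies$ (i): Let $su-u'\in P$, and let $V=A/sA$ with generator $e$. In $U_{\rm super}(L\times V)$ we have $u'e=sue=0$. Hence $u'\ot e$ vanishes in the direct summand $L\ot V=L/sL$ of $B(L\times V)_2$.

(i) $\implies$ (ii): We may localize and assume that $A$ is a chain ring. We already know that $\gr U=B$. By saturation, every element of $B_2[s]$ lifts to $(F_2U)[s]$. By Proposition \ref{key}(iii), every element of $B_n[s]$, $n\ge2$, then lifts to $(F_nU)[s]$. Suppose that $x\in L$ equals $sf$, where $f\in F_nU$ and $n\ge2$. The image of $f$ in $B_n$ is killed by $s$. Subtracting such a lift of this image, we lower $n$ without changing $sf$. So we may take $f\in F_1U=A\oplus L$, and $x\in sL$.

(ii) $\implies$ (i): If $su-u'\in P$, then $u'\in sU$.

Finally, if $L$ is PBW, then $L\to U$ is injective. This implies \eqref{ann}, since $aQ(z)=(az)z$ in $U$. If $L_1$ is pure, then \eqref{ann} implies (i) by Lemma \ref{sat}.
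\end{proof}

For $L_1=0$ we recover the theorem of Lazard and Cartier. For $(t,c)=(1,2)$ the submodule $L_1$ is a direct summand. So, for example, a $\mathbb Z/2$-graded Lie superalgebra with squaring over $\mathbb Z$ is PBW if and only if $nQ(z)=0$ for every odd element $z$ of finite order $n$.

Some assumption on $A$ is needed in Theorems \ref{main} and \ref{stable}. If $2$ is invertible, every ordinary Lie algebra is saturated, since $su-u'\in P$ gives $u'=\frac12\beta(su)$. But Cohn's example over a ring of characteristic $3$ does not embed into its enveloping algebra (\cite{Co}, \cite{BCC}). We do not give a criterion for non-flat modules over non-arithmetical rings.

\subsection{Operadic mixed Lie superalgebras}
Let $\g$ be an operadic mixed Lie superalgebra of finite rank over $R$. By \cite[Subsection 2.4]{EH}, as an object of $\C$ it is a direct sum of $m_0$ copies of $R$ with $d=0$, $m_1$ copies of $R$ with $d=t$, and $m_2$ copies of $R[d]/(d^2-td)$.

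\begin{proposition}\label{opmixed}
The map $S\g\to\gr U(\g)$ is an isomorphism if and only if $\g$ is a mixed Lie superalgebra or $m_1=1$.
\end{proposition}

\begin{proof}
Mark $\g$ by $d\g$, as in part 4 of Example \ref{cases}. Write $\g=\g'\oplus Ry_1\oplus\dots\oplus Ry_{m_1}$ in $\C$, where $dy_i=ty_i$ and $\g'\cap\Ker(d-t)=d\g'$. Put $w_i:=[y_i,y_i]\in\Ker d\subset\g'$. Then $2y_i\ot y_i-w_i\in P$, and $\g$ is a mixed Lie superalgebra if and only if all $w_i$ lie in $2\g$.

We have $P\cap\g=0$, by Theorem \ref{flat} over the field of fractions. Let $su-u'\in P$ with $s\ne0$. The quotient of $\g\ot\g$ by $I+\sum_i R\,y_i\ot y_i$ is the module $B_2$ for the marking $\Ker(d-t)$, so it is torsion-free by Proposition \ref{key}(iii). Hence $u=u_0+\sum_i a_iy_i\ot y_i$ with $u_0\in I$. Projecting to $S(Ry_i)=R[y_i]/(2y_i^2)$, we see that $sa_i\in2R$. Thus the pair $(u,u')$ is a sum of pairs of the forms
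\begin{equation}\label{pairs}
(u_0,\,su_0')\ \text{ with }u_0-u_0'\in P,\qquad (a\,y_i\ot y_i,\,\tfrac{sa}2w_i)\ \text{ with }sa\in2R .
\end{equation}
If all $w_i\in2\g$, this shows that $\g$ is saturated, hence PBW.

Let $m_1=1$, and write $y=y_1$, $w=w_1$. As $\g$ is torsion-free and $P\cap\g=0$, only the last inclusion of Theorem \ref{main}(iii) has to be checked, and only for the pairs \eqref{pairs}. If one of the two pairs is of the first form, it holds by \eqref{peiffer}. Otherwise $u\ot v'-u'\ot v$ is a multiple of $y\ot y\ot w-w\ot y\ot y$. This lies in $LP+PL$, because $[w,y]=0$ by the Jacobi identity.

Conversely, let $\g$ be PBW and $m_1\ge2$. For $i\ne j$ we have $w_iy_j^2=2y_i^2y_j^2=y_i^2w_j$ in $U(\g)$. Hence $w_iy_j^2=y_i^2w_j$ in $S^3\g$. Take the component in the direct summand $\g'\ot S^2(Ry_j)\cong\g'/2\g'$. We get $w_i\in2\g$.
\end{proof}

We conclude by showing that $\eta$ can first fail to be injective in each of the degrees $1$, $2$, $3$.

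\begin{eg}\label{sharp}
Let $A=R$.

1. Let $L=(R/t)y\oplus(R/t^2)w$ with $d=0$, zero bracket, $L_1=Ry$ and $Q(ay)=a^2w$. Then $tw\ne0$ in $L$, but $tw=ty^2=0$ in $U$.

2. Let $\h$ have basis $y,w$ with $dy=ty$, $dw=0$ and only nonzero bracket $[y,y]=w$, as in \cite[Subsection 3.4]{EH}. Mark it by $d\h$. It is PBW by Proposition \ref{opmixed}, but it is not saturated. For $L=\h\times(R/t)e$ we have $U=R[y,e]/(te)$ with $w=2y^2$. So $L\to U$ is injective, but $\eta$ kills the nonzero element $we\in B_2$.

3. Let $L=\h\oplus\h$. Then $U=R\langle y_1,y_2\rangle/(y_1y_2+y_2y_1)$, with basis $y_1^ay_2^b$ and with $w_i=2y_i^2$. The module $F_1U$ has basis $1,y_1,y_2,2y_1^2,2y_2^2$. The module $B_2$ is the direct sum of $(R/2)y_1^2\oplus(R/2)y_2^2$ and the free module on $y_1y_2$, the $w_iy_j$, and the $w_iw_j$ with $i\le j$. These monomials go to nonzero multiples of distinct basis elements of $U$, and $y_i^2$ has annihilator $2R$ in $U/F_1U$. Thus $\eta$ is injective in degrees $\le2$. It kills the nonzero element $w_1y_2^2-y_1^2w_2\in B_3$. Hence the bound $3$ in Theorem \ref{main} is optimal, and a direct sum of two PBW Lie superalgebras need not be PBW.
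\end{eg}

\end{document}
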